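\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[T1]{fontenc}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\g{\gamma}
\def\o{\omega}
\def\O{\Omega}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Green currents and their intersection]
{Short proofs for dynamical Green currents and their intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diller and Guedj constructed the Green current of a 1-stable meromorphic map in
a nef invariant class. For bimeromorphic surface maps they also showed that the
product of the forward and backward currents, when it is defined by
integrability of a potential, is a mixing measure with no mass on curves. We
give simpler proofs of both theorems. The first needs only the definition of
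nefness and a Harnack inequality. The second makes no use of energy theory.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\to X$ be a dominant meromorphic map of a compact connected K\"ahler
manifold. Invariant currents for $f$ are usually found by pulling back a smooth
form and normalizing. On a surface one then tries to intersect two such currents
to get an invariant measure. The two main theorems of Diller and Guedj [DG]
carry out these steps under weak hypotheses. The aim of this note is to reprove
both of them with fewer tools.

Assume that $f$ is \emph{1-stable}, i.e. $(f^n)^*=(f^*)^n$ on $H^{1,1}_\R(X)$
for all $n$. Let $\o$ be a smooth closed $(1,1)$ form whose class $\eta$
satisfies $f^*\eta=\l\eta$ with $\l>1$. Write $\l^{-1}f^*\o=\o+dd^c\g$, where
$\g\in L^1(X)$ is smooth off the indeterminacy locus $I_f$. Iteration gives
\begin{equation}\label{gn}
\frac{1}{\l^n}f^{n*}\o=\o+dd^cg_n,\qquad
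g_n:=\sum_{j=0}^{n-1}\frac{1}{\l^j}\,\g\circ f^j .
\end{equation}
In section 1 we prove the following, which contains Theorem A of [DG] and its
refinement in all dimensions, Theorem 2.4 of [DG].

\vskip.3cm
\noindent{\bf Theorem A.}
{\it Assume that $\eta$ is nef. Then, for a suitable choice of the additive
constant in $\g$, the functions $g_n$ decrease and converge in $L^1(X)$ to a
function $g$. The current $T:=\o+dd^cg$ depends only on $\eta$ and satisfies
$f^*T=\l T$. If $\l$ is the spectral radius of $f^*$ and a simple eigenvalue,
then $T$ is positive.}
\vskip.3cm

The construction goes back to Sibony [S] and Guedj [G 1,2]. In [DG], convergence
comes from an auxiliary invariant current obtained by Ces\`aro averaging, and
positivity from an analysis of non-closed currents of bidimension $(1,1)$.
Diller, Dujardin and Guedj [DDG 1] later gave another proof on surfaces, which
first represents $\eta$ by a positive current with bounded potentials.
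Bayraktar [B] treats more general classes under a condition on the potential
with minimal singularities. Our proof needs none of these. Convergence follows
from a one-line recursion for suprema, and positivity from pulling back the
inequality that defines nefness.

In section 2, $X$ is a surface with K\"ahler form $\O$, and $f$ is bimeromorphic
and 1-stable, with spectral radius $\l>1$. Theorem A applied to $f^{\pm1}$ gives
positive currents $T^\pm=\o^\pm+dd^cg^\pm$, which we scale so that
$\{T^+\}\cdot\{T^-\}=1$.

\vskip.3cm
\noindent{\bf Theorem B.}
{\it Assume that $g^+\in L^1(T^-\wedge\O)$. Then the probability measure
$\mu=T^+\wedge T^-$ has no atoms, is invariant and mixing, and gives no mass to
compact complex curves.}
\vskip.3cm

The main difficulty is to exclude atoms. In [DG] this is done in several stages,
after a change of surface. The argument uses an equidistribution theorem for
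truncated currents, a characterization of the energy condition of Bedford and
Diller, the mixing property, and the energy theory of [BD]. The later treatment
in [DDG 2] assumes a finite energy condition, so it does not cover Theorem B.

We exclude atoms at the outset. The mass of an atom cannot decrease along its
orbit, so the orbit is finite. One of $g^\pm$ is then finite at the atom, and an
integration by parts shows that this is impossible. Mixing follows from a single
formula on the graph of $f^n$, with no double limit. Ideas taken from earlier
work are credited where they are used.

\section{Green currents in nef classes}

Fix a K\"ahler form $\O$ and a smooth probability volume form $dV$ on $X$, and
let $k=\dim X$. We write qpsh for quasi-plurisubharmonic, and call a qpsh
function $u$ \emph{$\theta$-psh} if $\theta+dd^cu\geq0$. Pullback is given by
$f^*(\theta+dd^cu)=f^*\theta+dd^c(u\circ f)$ and preserves positivity. For a
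1-stable map, $(f^n)^*=(f^*)^n$ also holds on positive closed $(1,1)$ currents
and their differences (see [S], [DF]). This is what gives \eqref{gn}.

We use two standard facts. The first is Harnack's inequality (see [GZ]). For
each $A>0$ and each set $B\subset X$ with nonempty interior, there is a constant
$C$ such that every qpsh function $u$ with $dd^cu\geq-A\O$ satisfies
\begin{equation}\label{H}
\sup_Xu\leq\int_Xu\,dV+C
\qquad\text{and}\qquad
\sup_Xu\leq\sup_Bu+C .
\end{equation}
The second is the definition of nefness. For each $\e\in(0,1)$ there is a smooth
function $u_\e$ such that
\begin{equation}\label{N}
\o+\e\O+dd^cu_\e\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem A]
{\bf Step 1: $\g$ is bounded above.}
As in [DG], we pass to a K\"ahler desingularization $\Gamma$ of the graph of
$f$, with projections $\pi_1,\pi_2$. Write $\l^{-1}f^*\O=\alpha+dd^c\varphi$
with $\alpha$ smooth. Pulling back \eqref{N} shows that
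$\g+\e\varphi+\l^{-1}u_\e\circ f$ is qpsh. Hence
$w_\e:=(\g+\e\varphi)\circ\pi_1$ is bounded above on $\Gamma\setminus E$, where
$E=\pi_1^{-1}(I_f)$. On this set
$$
dd^cw_\e=\l^{-1}\pi_2^*(\o+\e\O)-\pi_1^*(\o+\e\alpha),
$$
and the right side is a smooth form on $\Gamma$, bounded independently of $\e$.
So $w_\e$ extends across $E$ as a qpsh function, with a lower bound on
$dd^cw_\e$ independent of $\e$. Apply \eqref{H} on $\Gamma$, with $B$ a closed
ball disjoint from $E$. We get $w_\e\leq\sup_Bw_\e+C\leq C'$, with $C'$
independent of $\e$. Letting $\e\to0$ gives $\g\leq C'$.

From now on we take $\g\leq0$, so that $(g_n)$ decreases.

\vskip.1cm
{\bf Step 2: convergence.}
A weak limit of the forms \eqref{N} is a positive current in $\eta$, so there is
an $\o$-psh function $v\leq0$. Consider the usual potentials of its normalized
pullbacks,
$$
v_n:=g_n+\l^{-n}v\circ f^n\leq g_n .
$$
They are $\o$-psh and satisfy $v_{n+1}=\g+\l^{-1}v_n\circ f$. Fix a closed ball
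$B$ disjoint from $I_f$. Since $f$ is dominant, $f(B)$ has nonempty interior, and
\eqref{H} gives
$$
\sup_Xv_{n+1}\geq\min_B\g+\frac1\l\sup_{f(B)}v_n\geq\frac1\l\sup_Xv_n-C .
$$
As $\l>1$, the numbers $\sup_X v_n$ are bounded below. By \eqref{H} so are the
integrals $\int g_n\,dV\geq\int v_n\,dV$. Thus $g_n\to g$ in $L^1(X)$ by monotone
convergence.

The identity $g=\g+\l^{-1}g\circ f$ says that $f^*T=\l T$. Replacing $\o$ by
$\o+dd^cu$, with $u$ smooth, adds $dd^c(\l^{-n}u\circ f^n)$ to \eqref{gn}. This
term tends to $0$, so $T$ depends only on $\eta$.

\vskip.1cm
{\bf Step 3: positivity.}
The positive currents $\O_n:=\l^{-n}f^{n*}\O$ have bounded masses
$m_n=\int\O_n\wedge\O^{k-1}$. This is clear if $\l$ is the only eigenvalue of
maximal modulus. In general, $M(z)=\sum m_nz^n$ is a rational function with no
pole in the unit disc and at most a simple pole at $1$. Since
$|M(z)|\leq M(|z|)$, all its poles on the unit circle are simple, and so $(m_n)$
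is bounded.

Let $R$ be a weak limit point of $(\O_n)$. Pulling back \eqref{N} by $f^n$ gives
$$
(\o+dd^cg_n)+\e\,\O_n+dd^c(\l^{-n}u_\e\circ f^n)\geq0 .
$$
For fixed $\e$ the last term tends to $0$, because $u_\e$ is bounded. Therefore
$T+\e R\geq0$ for every $\e$, and so $T\geq0$.
\end{proof}

\section{The measure $T^+\wedge T^-$}

From here on $X$ is a surface, and $f$ is bimeromorphic and 1-stable with
spectral radius $\l>1$. Let $I^\pm$ be the set of points whose orbit under
$f^{\pm1}$ meets $I_{f^{\pm1}}$. We take from the literature three background
facts, which are used in [DG] as well.

\begin{itemize}
\item[(F1)] The number $\l$ is a simple eigenvalue of $(f^{\pm1})^*$, and all
other eigenvalues have modulus at most $1$. The eigenspaces are spanned by nef
classes $\eta^\pm$ with $\eta^+\cdot\eta^-=1$ ([DF], Theorem 5.1).
\item[(F2)] The sets $I^+$ and $I^-$ are countable and disjoint. This is the
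geometric form of 1-stability ([DF], Theorem 1.14).
\item[(F3)] The Green currents $T^\pm\in\eta^\pm$ have zero Lelong numbers off
$I^\pm$, and hence give no mass to curves (Favre; see [BD], Corollary 2.7).
\end{itemize}

We also use Skoda's extension theorem ([De], III.2): if a positive closed current
on the complement of an analytic set has finite mass, then its extension by zero
is closed.

Set $\sigma^\pm=T^\pm\wedge\O$. The map $f^n$ is an isomorphism between
complements of proper analytic sets, and these sets carry no $\sigma^\pm$-mass.
Invariance of $T^\pm$ therefore gives
\begin{equation}\label{cv}
\int f^{n*}\alpha\wedge T^\pm=\l^{\mp n}\int\alpha\wedge T^\pm
\end{equation}
for every nonnegative $(1,1)$ form $\alpha$ with Borel coefficients. In such
integrals $f^{n*}\alpha$ is the pointwise pullback, taken off $I_{f^n}$.

\subsection{The potentials and the measure}

We will evaluate $g^\pm$ at individual points. So we must check that the series
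defining it equals the qpsh potential of $T^\pm$ pointwise, and not only almost
everywhere. This is immediate if $\o^\pm\geq0$, and is left implicit in [DG].
For completeness we prove it by the truncation argument of [DDG 1], Theorem 1.

\begin{lem}\label{pointwise}
There is an $\o^\pm$-psh function equal to $\lim g_n^\pm$ at every point outside
$I^\pm$. We denote it by $g^\pm$.
\end{lem}

\begin{proof}
It is enough to find a \emph{bounded} $\o^+$-psh function $v$. Indeed, the
$\o^+$-psh functions $v_n=g_n^++\l^{-n}v\circ f^n$ then satisfy
$|v_n-g_n^+|\leq C\l^{-n}$ off $I^+$. For large $C'$ the sequence
$v_n+C'\l^{-n}$ decreases, and its limit is the required function.

Let $\theta_n$ be the harmonic form in the class of $\l^{-n}f^{n*}\O$. By (F1)
these forms converge to a form in the class $c\eta^+$, where
$c=\{\O\}\cdot\eta^->0$. Take disjoint coordinate balls $B$ centered at the
points of $I_f$, and smaller concentric balls $B'$. The $\theta_n$ are bounded in
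a finite dimensional space, so there is a constant $C$ such that
$$
\l^{-1}f^*\theta_n=\theta_{n+1}+dd^c\g_n,\qquad
\theta_{n+1}|_B=dd^c\rho_n,
$$
with $|\g_n|\leq C$ outside the balls $B'$ and $|\rho_n|\leq C$.

Suppose that $u_n$ is $\theta_n$-psh and $|u_n|\leq M_n$, starting from $u_0=0$.
Then $w=\g_n+\l^{-1}u_n\circ f$ is $\theta_{n+1}$-psh, and
$|w+\rho_n|\leq M:=M_n/\l+2C$ on $B\setminus B'$. By the maximum principle,
$w+\rho_n\leq M$ on $B$. Replacing $w$ by $\max(w,-M-\rho_n)$ on each $B$ changes
nothing outside the $B'$. It produces a $\theta_{n+1}$-psh function $u_{n+1}$
with $|u_{n+1}|\leq M_n/\l+3C$. So the $u_n$ are uniformly bounded. An $L^1$ limit
point of $(u_n/c)$, corrected by a smooth function, gives $v$.
\end{proof}

Assume now that $g^+\in L^1(\sigma^-)$, and define
$$
\mu:=\o^+\wedge T^-+dd^c(g^+T^-).
$$
Locally $\mu=dd^c(uT^-)$, where $u$ is any psh potential of $T^+$. If smooth psh
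functions $u_j$ decrease to $u$, then $dd^cu_j\wedge T^-\to\mu$ by dominated
convergence. Thus $\mu$ is a positive measure, of mass $\eta^+\cdot\eta^-=1$.

The roles of $f$ and $f^{-1}$ may be exchanged. Indeed, for any K\"ahler form
$\beta$, symmetry of the Green kernel of $(X,\beta)$ and Tonelli's theorem give
$$
\int g^+\,dd^cg^-\wedge\beta=\int g^-\,dd^cg^+\wedge\beta\in[-\infty,\infty).
$$
Taking $\beta=\O$ shows that $g^-\in L^1(\sigma^+)$. By linearity the identity
then holds with $\beta=dd^c\chi$ for any smooth $\chi$, and this says that
$\mu=\o^-\wedge T^++dd^c(g^-T^+)$.

\subsection{Atoms and invariance}

The next lemma involves no dynamics. More general statements follow from the
plurifine theory in section 1 of [DDG 2]. Our proof is a smooth version of the
comparison principle of Bedford and Taylor [BT].

\begin{lem}\label{atom}
Let $T$ be a positive closed $(1,1)$ current near $0\in\C^2$, and let $u$ be a
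psh function, locally integrable for the trace measure of $T$. If
$u(0)>-\infty$, then $dd^c(uT)$ has no atom at $0$.
\end{lem}

\begin{proof}
Let $m$ be the mass at $0$. After rescaling and subtracting a constant, we may
work near the closed unit ball, with smooth psh functions $u_j\leq-1$ decreasing
to $u$. For $0<\e<1$ and $L>0$ set
$$
a(z)=\frac\e2\log\bigl(|z|^2+e^{-2L/\e}\bigr),\qquad K=\{|z|\leq1/2\}.
$$
Then $a\geq a(0)=-L$, and $|a|\leq\e$ in the unit ball outside $K$. If
$\kappa\geq0$ is a test function on the ball equal to $1$ near $K$, then
$$
\int_Kdd^ca\wedge T\leq\int a\,dd^c\kappa\wedge T\leq C\e,
$$
with $C$ independent of $\e$ and $L$.

Choose a smooth convex function $\rho$, vanishing on $(-\infty,0]$, with
$\rho'\leq1$ and $\rho(t)\geq t-1$. The function $F_j=\rho(u_j-a)$ is supported
in $K$ and satisfies
$$
0\leq F_j\leq L,\qquad F_j(0)\geq u(0)+L-1,\qquad dd^cF_j\geq-dd^ca .
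$$
By Stokes' theorem,
$$
\int F_j\,dd^c(u-a)\wedge T
=-\int dF_j\wedge d^c(u_j-a)\wedge T+\int(u-u_j)\,dd^cF_j\wedge T .
$$
The first term on the right is nonpositive because $\rho'\geq0$. The second is at
most $\int_K(u_j-u)\,dd^ca\wedge T$, which tends to $0$ as $j\to\infty$. Hence
$$
m\,(u(0)+L-1)\leq\limsup_{j\to\infty}\int F_j\,dd^c(uT)\leq C\e L .
$$
Divide by $L$, let $L\to\infty$, and then let $\e\to0$.
\end{proof}

\begin{thm}\label{inv}
The measure $\mu$ has no atoms and is invariant.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{sub}
f_*(\mathbf{1}_{X\setminus I_f}\,\mu)\leq\mu .
\end{equation}
Let $\chi\geq0$ be a test function on a small ball $B$. On $B$ write $T^+=dd^cu$,
and let $u_j$ be smooth psh functions decreasing to $u$. On the open set
$U=\{x\notin I_f: f(x)\in B\}$, the smooth psh functions $\l^{-1}u_j\circ f$
decrease to a potential of $T^+$. If $0\leq\kappa\leq1$ is a test function on
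$U$, then \eqref{cv} gives
$$
\int\kappa\,(\chi\circ f)\,dd^c(\l^{-1}u_j\circ f)\wedge T^-
\leq\int\chi\,dd^cu_j\wedge T^- .
$$
In the limit, $\int\kappa\,(\chi\circ f)\,d\mu\leq\int\chi\,d\mu$. Letting
$\kappa$ increase to $\mathbf{1}_U$ proves \eqref{sub}.

Suppose that $\mu(\{p\})>0$. By (F2) and symmetry we may assume $p\notin I^+$. By
\eqref{sub}, every point of the forward orbit of $p$ has mass at least
$\mu(\{p\})$, so this orbit is finite. As it avoids $I_f$, Lemma \ref{pointwise}
gives
$$
g^+(p)=\sum_{j\geq0}\l^{-j}\g^+(f^jp)>-\infty,
$$
contradicting Lemma \ref{atom}. So $\mu$ has no atoms. In particular
$\mu(I_f)=0$. Both sides of \eqref{sub} then have mass $1$, so they are equal.
\end{proof}

\subsection{Mixing}

We need the extremality of $T^+$, due to Sibony [S] and Guedj [G 1]. We include a
proof along their lines.

\begin{lem}\label{ext}
Every closed current $S$ with $0\leq S\leq T^+$ is a multiple of $T^+$.
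\end{lem}

\begin{proof}
Let $S_n$ be equal to $\l^nf^n_*S$ on the Zariski open set where $f^{-n}$ is a
local isomorphism, and extend it by zero. Then $0\leq S_n\leq T^+$, and $S_n$ is
closed by Skoda's theorem. The currents $\l^{-n}f^{n*}S_n$ and $S$ agree off a
proper analytic set and are dominated by $T^+$. By (F3) they are equal.

The classes $\{S_n\}$ are bounded, so (F1) forces $\{S\}=c\eta^+$ for some
$c\in[0,1]$. The same reasoning applies to each $S_n$, whence $\{S_n\}=c\eta^+$.
Write $S_n=c\o^++dd^cw_n$ with $\int w_n\,dV=0$. Since $S_n$ and $T^+-S_n$ are
positive, \eqref{H} bounds both $w_n$ and $g^+-w_n$ above, uniformly in $n$. Thus
$|w_n|\leq C+|g^+|$ almost everywhere, and
$$
\l^{-n}|w_n\circ f^n|\leq C\l^{-n}+g_n^+-g^+\longrightarrow0
\quad\text{in }L^1(X).
$$
Therefore $S=c\l^{-n}f^{n*}\o^++dd^c(\l^{-n}w_n\circ f^n)\to cT^+$.
\end{proof}

The use of the Leibniz rule and the Cauchy--Schwarz inequality in the next proof
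comes from [BS], [BD] and [DG]. By working on the graph we can apply them
directly to $g^-$, with no approximation.

\begin{thm}\label{mix}
The measure $\mu$ is mixing.
\end{thm}

\begin{proof}
Let $\psi,\chi$ be smooth functions with $0\leq\chi\leq1$, and set
$\chi_n=\chi\circ f^n$. By density it suffices to show that
$\int\psi\chi_n\,d\mu\to\int\psi\,d\mu\int\chi\,d\mu$. All errors will be
controlled by
$$
\delta_n:=\int(1+|g^-|)\,f^{n*}\O\wedge T^+
=\int(\l^{-n}+g_n^--g^-)\,d\sigma^+ .
$$
The equality follows from \eqref{cv} and $g^-=g_n^-+\l^{-n}g^-\circ f^{-n}$. By
Lemma \ref{pointwise} and dominated convergence, $\delta_n$ is finite and tends
to $0$.

\vskip.1cm
{\bf Step 1: a formula on the graph.}
Let $G=(\mathrm{id},f^n):X\setminus I_{f^n}\to X\times X$, and let $p_1$ be the
first projection. Since $\delta_n<\infty$, the current $G_*T^+$ has finite mass,
and $g^-\circ p_1$ is integrable for its trace measure. Its extension by zero
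across $I_{f^n}\times X$, denoted $\hat T$, is closed by Skoda's theorem. So
$$
\hat\mu:=p_1^*\o^-\wedge\hat T+dd^c\bigl((g^-\circ p_1)\,\hat T\bigr)
$$
is a positive measure of mass $\int\o^-\wedge T^+=1$. Off $I_{f^n}\times X$ it
equals $G_*\mu$, which already has mass $1$ by Theorem \ref{inv}. Hence
$\hat\mu=G_*\mu$. Testing against $\psi(x)\chi(y)$ gives
\begin{equation}\label{graph}
\int\psi\chi_n\,d\mu=\int\psi\chi_n\,\o^-\wedge T^+
+\int g^-\,dd^c(\psi\chi_n)\wedge T^+ ,
\end{equation}
where the integrals on the right are taken off $I_{f^n}$.

\vskip.1cm
{\bf Step 2: passing to the limit.}
The forms $\pm dd^c\chi_n$ and $d\chi_n\wedge d^c\chi_n$ are bounded above by
$Cf^{n*}\O$. So when we expand $dd^c(\psi\chi_n)$ in \eqref{graph}, the term
containing $dd^c\chi_n$ is $O(\delta_n)$. The two cross terms are
$O(\delta_n^{1/2})$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{main}
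\int\psi\chi_n\,d\mu=\int\chi_n\,d\nu+o(1),\qquad
\nu:=(\psi\,\o^-+g^-dd^c\psi)\wedge T^+ .
\end{equation}
The finite signed measure $\nu$ is absolutely continuous with respect to
$\sigma^+$, and $\nu(X)=\int\psi\,d\mu$.

Let $h$ be the weak$^*$ limit in $L^\infty(\sigma^+)$ of a subsequence of
$(\chi_n)$. Since $\hat T$ is closed, every smooth $1$-form $\xi$ satisfies
$$
\int\chi_n\,d\xi\wedge T^+=-\int d\chi_n\wedge\xi\wedge T^+=O(\delta_n^{1/2}).
$$
So $hT^+$ is closed, and $h$ is a constant by Lemma \ref{ext}. By \eqref{main},
$\int\psi\chi_n\,d\mu\to h\int\psi\,d\mu$ along the subsequence, for every
$\psi$. Taking $\psi=1$ and using invariance gives $h=\int\chi\,d\mu$. This value
does not depend on the subsequence, so the whole sequence converges.
\end{proof}

The following corollary completes the proof of Theorem B. The reduction to an
automorphism of a curve is as in [DG].

\begin{cor}
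The measure $\mu$ gives no mass to compact complex curves.
\end{cor}

\begin{proof}
Suppose that $\mu(V)>0$ for an irreducible curve $V$. By mixing,
$V\cap f^{-n}V$ has positive mass for large $n$. It is then infinite, since $\mu$
has no atoms, so $f^n$ maps $V$ into itself. Consequently
$\mu(V)=\mu(V\cap f^{-n}V)\to\mu(V)^2$, and $\mu(V)=1$. Now
$\mu(V\cap f^{-1}V)=1$, so $f$ maps $V$ into itself. It does not contract $V$,
because $f_*\mu=\mu$ has no atoms. Hence $f$ induces an automorphism $\phi$ of the
normalization of $V$, and $\mu$ lifts to a mixing measure for $\phi$ without
atoms.

If $\phi$ is a parabolic or loxodromic M\"obius transformation, only its fixed
points are recurrent, which contradicts Poincar\'e recurrence. In all other cases
$\phi$ preserves a metric of constant curvature. Then
$\phi^{n_j}\to\mathrm{id}$ uniformly for some $n_j\to\infty$, and mixing gives
$\int\chi^2d\mu=(\int\chi\,d\mu)^2$ for every continuous $\chi$. So $\mu$ is a
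point mass, which is again a contradiction.
\end{proof}

\end{document}
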